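# Small exponential sums with completely multiplicative coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every large $N$ there is a completely multiplicative function $g:\mathbb N\to\{\pm1\}$ with
$$\max_{\theta\in[0,1]}\frac1{\sqrt N}\Big|\sum_{n\le N}g(n)\mathrm e(n\theta)\Big|\ll\sqrt{\log\log N}.$$
Asymptotically almost surely, such a $g$ can be obtained from a random completely multiplicative function by changing its sign at a small proportion of the large primes. Among such modifications, the order $\sqrt{\log\log N}$ is best possible.

## 1. Introduction

### 1.1. Background

For a real sequence $F$, write
$$\widehat F(\theta)=\frac1{\sqrt N}\sum_{n\le N}F(n)\mathrm e(n\theta),\qquad \mathrm e(x)=e^{2\pi ix}.$$
Salem and Zygmund [SZ] showed that independent random signs give $\|\widehat F\|_\infty\asymp\sqrt{\log N}$. Well chosen signs give $\|\widehat F\|_\infty\ll1$, by the Rudin–Shapiro construction [Rud] or by Spencer's theorem [Spe].

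For multiplicative coefficients, the typical size was studied by Benatar, Nishry and Rodgers [BNR]. Hardy [Har] proved a lower bound of order $\sqrt{\log N}$, and an upper bound $(\log N)^{7/4+\varepsilon}$ for part of the sum. Zhu and Zhang [ZZ] have now obtained the asymptotic $\sqrt{\log N}$ in the Steinhaus case. They report an independent announcement by Koide.

Much less is known about how small the sum can be. Sárközy [Sár, Conjecture 49] conjectured that $\limsup_N\|\widehat g\|_\infty=\infty$ for every multiplicative $g:\mathbb N\to\{\pm1\}$. The classical candidates for small sums are the Fekete polynomials, where $g$ is the Legendre symbol modulo a prime $N$. For these, Montgomery [Mon1] proved $\log\log N\ll\|\widehat g\|_\infty\ll\log N$ and conjectured that the lower bound is the truth. Continuing the symbol over several periods replaces such an upper bound by its square root, so his conjecture would give examples of size $\sqrt{\log\log N}$. Unconditionally, we know of no earlier multiplicative signs with a bound below $(\log N)^{1/2-o(1)}$.

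Throughout, $f$ is the completely multiplicative function whose values at the primes are independent uniform signs. This is the Rademacher model of [BNR].

**Theorem 1.** *Fix $A\ge1$. With probability $1-o(1)$ as $N\to\infty$, there is a completely multiplicative $g:\mathbb N\to\{\pm1\}$ such that*
$$\max_{\theta\in[0,1]}|\widehat g(\theta)|\ll_A\sqrt{\log\log N},$$
*and $g(p)\ne f(p)$ for at most $N/(\log N)^A$ primes. These primes lie in $(N/(\log N)^C,N]$, where $C$ is absolute.*

In particular, there are polynomials with completely multiplicative signs whose maximum is of smaller order than that of every Fekete polynomial of the same length. Prescribing finitely many values $f(p)$ is an event of fixed positive probability, so by induction a single $g$ satisfies the bound for infinitely many $N$.

The order in Theorem 1 cannot be improved.

**Theorem 2.** *Fix $0<\varepsilon<1$. With probability $1-o(1)$, every sequence of signs $g$ that differs from $f$ at no more than $N/(\log N)^\varepsilon$ integers $n\le N$ satisfies*
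$$\max_{\theta\in[0,1]}|\widehat g(\theta)|\ge\tfrac12\sqrt{\varepsilon\log\log N}.$$

**Remark.** The function $g$ in Theorem 1 depends on $N$, and Theorem 2 concerns only modifications of $f$. We do not determine the minimum over all multiplicative functions, and Sárközy's conjecture remains open. Multiplicative signs making a single weighted sum very small are constructed in [KMS].

### 1.2. Heuristic discussion

We expect $|\widehat f|$ to have about $Ne^{-\lambda^2}$ peaks above height $\lambda$. There are only about $N/\log N$ signs with which to remove them. This suggests a threshold at $\lambda^2\asymp\log\log N$.

Spencer's theorem does not apply directly, since $\widehat f$ is linear only in the values at primes above $\sqrt N$. A positive proportion of integers have no such prime factor, and their peaks must be cancelled using the other integers. Each correction also disturbs other frequencies. We must show that roughly $N/(\log N)^{O(1)}$ such disturbances cancel one another, at every frequency simultaneously.

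### 1.3. Outline of the proof of the upper bound, Theorem 1

We split $f$ into pieces and dominate each main piece by a conditionally Gaussian sum. Conditioning so as to expose a large prime is the method of [Har]. The random colouring that we use to arrange this is a decoupling argument which also appears in [ZZ].

We then show that the covariance of each piece is essentially dominated by that of the sum over multiples of primes $p\asymp N/(\log N)^B$. This allows those primes to remove its peaks by a local greedy algorithm. The analysis combines the energy argument for the perceptron [Nov] with witness counting in the style of Moser and Tardos [MT].

To obtain cancellation among the disturbances, we discard the low order Hermite components of the correction. These are uniformly tiny. What remains is governed by a high entrywise power of the covariance matrix, which has small row sums. Finally, the major arcs are cancelled by a separate explicit correction, and we round to signs.

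Put $L=\log N$ and $\ell=\log\log N$. The letters $C,c$ denote positive absolute constants which may change from line to line. Let $B$ be an absolute constant, large in terms of these, and set
$$M=L^B,\qquad T=M^{100},\qquad M_1=T^{100},\qquad D=T^3L^A.$$
Implied constants may depend on $A$ and $B$, and $N$ is large. By Bernstein's inequality, it suffices to bound $\widehat g$ on the grid $\mathcal D=\{j/(20N):0\le j<20N\}$.

Define the *height* of $\theta\in\mathbb R/\mathbb Z$ by $h(\theta)=\min_{q\ge1}\max(q,N\|q\theta\|)$. Then
$$h(\theta\pm\theta')\le2h(\theta)h(\theta'),\qquad h(\theta)/a\le h(a\theta)\le a\,h(\theta)\quad(a\in\mathbb N),\tag{1.1}$$
and $\mathcal D$ has $O(H^2)$ points of height at most $H$. We use the following standard results.

**Exponential Sum Result 1** ([Dav, Chapter 25], [Mon2, Chapter 3]). *If $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, then*
$$\sum_{n\le Y}\Lambda(n)\mathrm e(n\alpha)\ll\big(Yq^{-1/2}+Y^{4/5}+\sqrt{Yq}\big)\log^4Y,$$
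$$\sum_{n\le Y}\mathrm e(n^2\alpha)\ll Yq^{-1/2}+\sqrt{(Y+q)\log2q}.$$

Together with Dirichlet's approximation theorem, this has the following consequence. Let $\delta\le1/L$ and $\delta^{-C}\le Y\le N$. If the sum of $\mathrm e(n\alpha)$ over the primes, or the integers, in a subinterval of $[Y,2Y]$ has modulus at least $\delta Y$, then
$$\|q\alpha\|\le\delta^{-C}/Y\quad\text{for some }1\le q\le\delta^{-C}.\tag{1.2}$$
If $|\sum_{n\le Y}\mathrm e(n^2\alpha)|\ge\delta Y$, then (1.2) holds with $Y^2$ in place of $Y$.

**Probability Result 1** (Hypercontractivity, [O'D, Chapters 9–11]). *Let $X$ be a polynomial in independent signs or independent standard Gaussians, with Walsh or Hermite components $X_j$ of degree $j$. For $r\ge2$ we have $\|X\|_r^2\le\sum_jr^j\|X_j\|_2^2$.*

**Probability Result 2** ([Pis, Theorem 2.2]). *Let $y$ be a standard Gaussian vector, and let $X$ be a $C^1$ function with values in a Euclidean space and gradient of polynomial growth. For $r\ge2$ we have $\|X(y)-\mathbb EX(y)\|_r\le C\sqrt r\,\|\nabla X(y)\|_r$, where tensors carry the Hilbert–Schmidt norm.*

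### 1.4. Outline of the proof of the lower bound, Theorem 2

A sparse modification changes $\widehat f$ only slightly in $L^2$. We show that the primes above $\sqrt N$ create peaks whose $L^2$ mass is too large to be removed by such a change.

## 2. Upper Bound

### 2.1. Correcting a Gaussian vector

In the following proposition, the vectors $\mathbf a_i$ describe the sum to be corrected, and the vectors $\mathbf b_i$ describe the available corrections.

**Proposition 1.** *Let $|\mathcal I|\le40N$, and let $1\le J\le\sqrt L$ be an integer. Let $(\mathbf a_i)_{i\in\mathcal I}$ and $(\mathbf b_i)_{i\in\mathcal I}$ be vectors in two real Euclidean spaces, with $|\mathbf b_i|\le1$. Suppose that, for all $\nu\in\mathbb R^{\mathcal I}$ and all $i$,*
$$\Big|\sum_j\nu_j\mathbf a_j\Big|^2\le\Big|\sum_j\nu_j\mathbf b_j\Big|^2+L^{-4}\|\nu\|_1^2,\tag{2.1}$$
$$\sum_j|\langle\mathbf a_i,\mathbf a_j\rangle|^J\le D^J,\qquad\sum_j\langle\mathbf b_i,\mathbf b_j\rangle^2\le D.\tag{2.2}$$
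*Let $y$ be a standard Gaussian vector and $G_i=\langle\mathbf a_i,y\rangle$. Then there is $\zeta=\zeta(y)\in\mathbb R^{\mathcal I}$ with the following properties.*

*(i) With probability at least $1-N^{-10}$,*
$$\max_i\Big|G_i-\sum_j\langle\mathbf b_i,\mathbf b_j\rangle\zeta_j\Big|\ll\sqrt{J\log D}.$$

*(ii) For each fixed $\kappa$ with $\|\kappa\|_2\le D$, we have $\mathbb E|\langle\kappa,\zeta\rangle|\le D^{-4}$. Moreover, $|\langle\kappa,\zeta\rangle|\le L^3\|\kappa\|_\infty+D^{-4}$ with probability at least $1-N^{-20}$.*

*Proof.* Put $R=D^{400J}$ and $\lambda=2\sqrt{\log R}$. Let $\Gamma_{ij}=\langle\mathbf b_i,\mathbf b_j\rangle$ if $i=j$ or $|\langle\mathbf b_i,\mathbf b_j\rangle|>L^{-4}$, and let $\Gamma_{ij}=0$ otherwise. Call the indices *sites*, and join distinct sites $i,j$ when $\Gamma_{ij}\ne0$. By (2.2), a ball of radius $s$ in this graph has at most $D^{2s}$ sites.

*Step 1: The algorithm.* Given an input $z\in\mathbb R^{\mathcal I}$, start with $X=z$ and proceed in rounds. A site $i$ is *violated* if $|X_i|>3\lambda$ at the start of the round. It *fires* if it is violated and has no violated neighbour earlier in a fixed ordering of $\mathcal I$. Firing subtracts $\lambda\operatorname{sgn}(X_i)$ times the $i$th column of $\Gamma$ from $X$.

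Let $\epsilon_i^s(z)\in\{0,\pm1\}$ record the signed firing of $i$ in round $s$. It depends only on the coordinates of $z$ within distance $2s$ of $i$.

Link two firings if their sites are within distance $2$, and call the resulting components *clusters*. If $i$ fires in round $s>1$, then some site within distance $2$ fired in round $s-1$. Otherwise $X$ did not change at $i$ or its neighbours, and $i$ would itself have fired in round $s-1$. Hence a firing in round $s$ belongs to a cluster of size at least $s$.

*Step 2: Witnesses.* Consider all inputs $G+\xi$ with $\|\xi\|_\infty\le1$. To a multiset of $n$ signed sites, associate the sum $\nu$ of the corresponding signed coordinate vectors. Call the multiset a *witness* if
$$\langle G,\nu\rangle\ge2\lambda n+\tfrac\lambda2\nu^{\mathsf T}\Gamma\nu.$$
By (2.1), $\langle G,\nu\rangle$ has variance at most $\nu^{\mathsf T}\Gamma\nu+2L^{-4}n^2$. Markov's inequality for $e^{\lambda\langle G,\nu\rangle}$ shows that a fixed multiset of size $n\le L^4$ is a witness with probability at most $e^{-\lambda^2n}=R^{-4n}$.

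Order the firings by round, and then by site. Any union of clusters of an initial segment of this list is a witness. Indeed, list its firings as $(i_m,\epsilon_m)$. Sites firing in the same round are not adjacent, so
$$\epsilon_m(G+\xi)_{i_m}>3\lambda+\lambda\sum_{m'<m}\epsilon_m\epsilon_{m'}\Gamma_{i_mi_{m'}}.$$
Summing over $m$, and using $\Gamma_{ii}\le1$ and $\lambda\ge2$, proves the claim.

By counting spanning trees, at most $D^{5n}$ linked signed multisets of size $n$ contain a given site. We deduce three statements, each holding simultaneously for all $\xi$.

(a) *Outside an event of probability $R^{-2L}$, every cluster has size at most $L$.* Otherwise, consider the first firing that creates a larger cluster. Some of the clusters that it merges form a witness of size $n\in(L-1,2L]$, which becomes linked after adding one site. This has probability at most $40N\sum_{n>L-1}D^{5n+5}R^{-4n}$.

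(b) *Fix $s\le L$ and a set of at most $R^s$ sites. Outside an event of probability $R^{-L}$, at most $2L$ of these sites fire in round $s$.* Otherwise, given (a), there is a witness of size $n\in[L,2L]$ made of at most $n/s$ clusters, each meeting the set. There are at most $(2RD^5)^n$ candidates.

(c) *For fixed $i$ and $s\le L$, outside an event of probability $R^{-s}$, the site $i$ does not fire in round $s$.* The probability of failure is at most $R^{-2L}+\sum_{n\ge s}D^{5n}R^{-4n}$.

*Step 3: Smoothing.* Give $\xi$ independent coordinates with density proportional to $\cos^{2J+2}(\pi\xi_i/2)$ on $[-1,1]$. Put $U_i^s(z)=\mathbb E_\xi\epsilon_i^s(z+\xi)$. Differentiating the density and applying Cauchy–Schwarz, every partial derivative of order $J$ satisfies
$$|\partial U_i^s(z)|^2\le(CJ)^{3J}\,\mathbb P_\xi(\epsilon_i^s(z+\xi)\ne0)\le D^J\,\mathbb P_\xi(\epsilon_i^s(z+\xi)\ne0).\tag{2.3}$$

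Let $V_i^s$ be the projection of $U_i^s(G)$ onto polynomials in $y$ of degree less than $J$, and define
$$\zeta_i=\lambda\sum_{s\le L}\big(U_i^s(G)-V_i^s\big).$$
By (c), both $U_i^s(G)$ and $V_i^s$ have $L^2$ norm at most $R^{-s/2}$. Probability Result 1 with $r=L$ shows that, outside an event of probability $N^{-50}$,
$$|V_i^s|\le R^{-s/3}\quad\text{for all }i\text{ and }s\le L.\tag{2.4}$$

*Step 4: Testing against $\kappa$.* Fix $s\le L$, and call $\kappa_i$ *large* if $|\kappa_i|>R^{-s/10}$. There are at most $R^s$ large entries, and their $\ell^1$ norm is at most $D^2R^{s/10}$. By (b) and (2.4), their contribution to $\sum_i\kappa_i(U_i^s(G)-V_i^s)$ is at most
$$2L\|\kappa\|_\infty+D^2R^{-7s/30}.$$
Its expected modulus is at most $2D^2R^{-2s/5}$.

Let $Z(y)$ be the contribution of the other entries, and write $\sum'$ for sums over them. We have $\mathbb E\nabla^jZ=0$ for $0\le j<J$. Iterating Probability Result 2 therefore gives $\|Z\|_r\le(Cr)^{J/2}\|\nabla^JZ\|_r$. Here
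$$\nabla^JZ=\sum_{\mathbf j}t_{\mathbf j}\,\mathbf a_{j_1}\otimes\cdots\otimes\mathbf a_{j_J},\qquad t_{\mathbf j}={\sum_i}'\kappa_i\,\partial_{j_1}\cdots\partial_{j_J}U_i^s(G).$$

Only tuples of diameter at most $4s$ occur. By the arithmetic–geometric mean inequality and (2.2), the Gram matrix of these tensors has absolute row sums
$$\sum_{\mathbf j'}\prod_{m\le J}|\langle\mathbf a_{j_m},\mathbf a_{j'_m}\rangle|\le\frac1J\sum_{m\le J}\sum_{\mathbf j'}|\langle\mathbf a_{j_m},\mathbf a_{j'_m}\rangle|^J\le D^{8sJ+J}.$$
Each $t_{\mathbf j}$ involves at most $D^{4s}$ sites $i$, and each site occurs for at most $D^{4sJ}$ tuples. Hence (2.3) gives
$$|\nabla^JZ|^2\le D^{18sJ}{\sum_i}'\kappa_i^2\,\mathbb P_\xi\big(\epsilon_i^s(G+\xi)\ne0\big).$$

The last sum is always at most $D^2$. Arrange its entries in decreasing order of $|\kappa_i|$, cut them into groups of $\lfloor R^s\rfloor$, and apply (b) to each group. Outside an event of probability $R^{-L/2}$, the sum is then at most $2L(R^{-s/5}+D^2/\lfloor R^s\rfloor)$. Taking $r=2L/s$, we obtain
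$$\|Z\|_r\le(CL)^{J/2}D^{9sJ}\big(2\sqrt L\,R^{-s/10}+DR^{-s/4}\big)\le R^{-s/20}.$$
Thus $|Z|\le R^{-s/40}$ outside an event of probability $R^{-L/20}$. Summing over $s$ proves (ii).

For (i), statement (a) implies that no site is violated after $\lfloor L\rfloor$ rounds. Averaging over $\xi$ and using (2.4) gives $\|G-\Gamma\zeta\|_\infty\le3\lambda+1$. Finally, apply (ii) to each row $(\langle\mathbf b_i,\mathbf b_j\rangle-\Gamma_{ij})_j$, whose entries have modulus at most $L^{-4}$. ∎

### 2.2. Variance and covariance estimates

Let $K\ge N^{1/\ell^4}$. Let $\mathcal K$ be the set of primes, or of all integers, in a subinterval of $[K,N]$. For a deterministic weight $0\le w\le1$ on $[1,N]$, put
$$S_k(\theta)=\frac1{\sqrt N}\sum_{m\le N/k}w(m)f(m)\mathrm e(km\theta),\qquad\Sigma(\theta,\theta')=\sum_{k\in\mathcal K}S_k(\theta)\overline{S_k(\theta')}.$$
Call $w$ *stable* if $w(am)=w(m)$ whenever $a\le L^{12}$ and $am\le N$. Define
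$$\rho=\sum_{\substack{m_1,\dots,m_4\le N\\m_1m_2m_3m_4=\square}}\frac{w(m_1)}{\sqrt{m_1m_2m_3m_4}}.$$
An Euler product bound gives $\rho\ll L^{10}$. For any sequence $W$, put
$$\Delta_W(\theta,\theta')=\frac1N\sum_{\substack{a,b\le L^{12}\\(a,b)=1}}f(ab)\sum_{n\le N/\max(a,b)}W(n)\,\mathrm e\big(n(a\theta-b\theta')\big).$$
Call a set of frequencies *admissible* if all its points have height greater than $M$, and it has $O(H^3)$ points of height at most $H$, for every $H$.

**Proposition 2.** *Let $\mathcal T$ be admissible. Then*
$$\mathbb E\max_{\theta\in\mathcal T}\Sigma(\theta,\theta)\le\rho+\rho^{1/8}.\tag{2.5}$$
*With probability $1-O(L^{-100})$, the following hold for all $\theta,\theta'\in\mathcal T$, where $W=1_{\mathcal K}*w^2$ and $J=\lceil CL/\log K\rceil$:*
$$\Sigma(\theta,\theta)=\frac1N\sum_{n\le N}W(n)+O(L^{-10}),\qquad\sum_{\theta''\in\mathcal T\cap\mathcal D}|\Sigma(\theta,\theta'')|^J\le L^{CJ},\tag{2.6}$$
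*and, if $w$ is stable,*
$$\Sigma(\theta,\theta')=\Delta_W(\theta,\theta')+O(L^{-10}).\tag{2.7}$$

We deduce this from two lemmas.

**Lemma 1.** *(i) Let $j\in\{1,2\}$, $1\le Z\le N$ and $|\gamma|\le2$, and put*
$$X=Z^{-j/2}\sum_{m_1,\dots,m_j\le Z}\gamma(m_1,\dots,m_j)f(m_1\cdots m_j).$$
*Then $\|X\|_2\le L^C$, and $\|X\|_r\le L^{Cr^2}\|X\|_2^{1/2}$ for $r\ge2$.*

*(ii) Consider a family of variables $X_\omega$ with labels $H_\omega\in[M,N]$, of which $O(H^6)$ are at most $H$. Put $Q_\omega=\min(H_\omega,K)$. Suppose that $X_\omega$ is a sum of $O(L)$ variables as in (i), each with $L^2$ norm at most $\eta Q_\omega^{-c_0}$, where $0<c_0<1$. If $B$ is large in terms of $c_0$, then*
$$\mathbb E\max_\omega Q_\omega^{c_0/8}|X_\omega|\le\eta^{1/2}L^{-100}.$$

**Lemma 2** (Vinogradov's lemma). *Let $j\le5$, $X_1,\dots,X_j\ge1$, $\delta\le1/L$ and $0<\epsilon\le\delta^C$. Suppose that $\|\alpha x_1\cdots x_j\|\le\epsilon$ for at least $\delta X_1\cdots X_j$ tuples of positive integers $x_i\le X_i$. Then $\|q\alpha\|\le\delta^{-C}\epsilon/(X_1\cdots X_j)$ for some $1\le q\le\delta^{-C}$.*

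*Proof of Proposition 2, assuming Lemmas 1 and 2.* Split $\mathcal K$ into $O(L)$ parts, each contained in some $[Y,2Y)$ with $Y\ge K$. Extracting a greatest common divisor, as in [ZZ], the contribution of one part to $\Sigma(\theta,\theta')$ is $\sum_{(a,b)=1}f(ab)\Sigma_{a,b}$, where
$$\Sigma_{a,b}=\frac1N\sum_{kd\le N/\max(a,b)}w(ad)w(bd)\,\mathrm e\big(kd(a\theta-b\theta')\big).$$
Trivially $|\Sigma_{a,b}|\le2/\max(a,b)$.

*Small ratios.* Let $K^{-c}\le\delta\le1/L$, and suppose that $|\Sigma_{a,b}|\ge\delta$. For $\gg\delta N/Y$ values of $d\le N/Y$, the sum over $k$ has modulus $\gg\delta Y$. Apply (1.2), fix $q$ by the pigeonhole principle, and apply Lemma 2 in the variable $d$. This gives
$$a,b\le2/\delta,\qquad h(a\theta-b\theta')\le\delta^{-C}.\tag{2.8}$$
If two distinct coprime pairs satisfy (2.8), we may eliminate either frequency. Then (1.1) gives $h(\theta),h(\theta')\le\delta^{-C}$.

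Put $Q=\min(\max(h(\theta),h(\theta')),K)$ and $\delta=Q^{-c_1}$, with $c_1$ small. At most one pair now satisfies (2.8), and we call it *exceptional*. If $\theta=\theta'$, this pair is $(1,1)$. The other pairs with $a,b\le\delta^{-1/3}$ contribute at most $\delta^{1/3}$.

*Large ratios.* Let $X$ be the contribution of the pairs with $\max(a,b)>\delta^{-1/3}$. We claim that $\|X\|_2\le\eta:=Q^{-c_2}$, if $c_2$ is small in terms of $c_1$.

Write $X$ as in Lemma 1(i), with $j=2$ and $Z=N/Y$. Then $|\gamma(m_1,m_2)|\le Y^{-1}|\sum_k\mathrm e(k(m_1\theta-m_2\theta'))|$, with $k$ restricted to an interval, and
$$\|X\|_2^2\le2Z^{-2}\sum_{\substack{m_1,\dots,m_4\le Z\\m_1m_2m_3m_4=\square}}|\gamma(m_1,m_2)|.\tag{2.9}$$
Each such quadruple can be written as $m_i=d_i^2\prod_{j\ne i}e_{ij}$ with $e_{ij}=e_{ji}$. This is the version of the Vaughan–Wooley factorisation in [BNR, Lemma 2.1]. Split the ten variables into $O(L^{10})$ dyadic boxes. Each relevant box has $\asymp\sqrt{m_1m_2m_3m_4}\ll Z^2$ points.

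Suppose that $\|X\|_2>\eta$. Then some box has at least $\eta^CZ^2$ points with $|\gamma(m_1,m_2)|\ge\eta^C$. In this box $m_1,m_2\ge\eta^CZ$, and hence at these points
$$d_1^2e_{13}e_{14}\ge m_1/(m_1,m_2)\ge\delta^{-1/4}.$$
By (1.2), we can fix $q\le\eta^{-C}$ and all variables not occurring in $m_1$ so that
$$\|q(m_1\theta-m_2\theta')\|\le\eta^{-C}/Y$$
for a proportion at least $\eta^C$ of the tuples $(d_1,e_{12},e_{13},e_{14})$. Among these four variables, only $e_{12}$ occurs in $m_2$.

Let $C'$ be a sufficiently large constant. If $d_1\ge\eta^{-C'}$, duplicate $d_1$ by Cauchy–Schwarz, discard the negligible diagonal, and subtract the two relations. For a proportion at least $\eta^C$ of tuples, this gives
$$\|q\theta(d_1-d_1')(d_1+d_1')e_{12}e_{13}e_{14}\|\le\eta^{-C}/Y.$$
Otherwise, fix $d_1$ and absorb $d_1^2$ into $q$. One of $e_{13},e_{14}$ then exceeds $\eta^{-C'}$, and we duplicate that variable instead.

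In either case Lemma 2 gives $h(\theta)\le\eta^{-C}$. By symmetry $h(\theta')\le\eta^{-C}$. This contradicts the definition of $Q$ when $c_2$ is small, proving the claim.

*Conclusion.* By Lemma 1(ii), with probability $1-O(L^{-100})$, every $\Sigma(\theta,\theta')$ equals the contribution of the exceptional pair, if present among the small ratios, plus $O(Q^{-c})$. That contribution is $O(L/\max(a,b))$. This gives (2.7) and the first part of (2.6).

On the same event, suppose that $|\Sigma(\theta,\theta'')|\ge\beta$, where $K^{-c}\le\beta\le1/L$. Then either $h(\theta'')\le\beta^{-C}$, or (2.8) holds for $(\theta,\theta'')$ with $\beta^3$ in place of $\delta$. For fixed $\theta$, at most $\beta^{-C}$ points $\theta''\in\mathcal D$ satisfy one of these conditions. All entries are $O(L)$, and those below $K^{-c}$ contribute at most $20NK^{-cJ}\le1$ to the sum in (2.6). Summing dyadically over $\beta$ completes the proof of (2.6).

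Finally take $\theta=\theta'$. The pair $(1,1)$ contributes at most $\sum_dw(d)/d\le\rho$ in total. In each dyadic part, the remainder has $L^2$ norm at most $2Q^{-c_2}$. As in (2.9), this norm is also at most $2\rho^{1/2}$. It is therefore at most $2\rho^{1/4}Q^{-c_2/2}$, and Lemma 1(ii) gives (2.5). ∎

*Proof of Lemma 1.* Write $X=\sum_sx_sf(s)$ over squarefree $s$. For $r\ge1$,
$$\sum_s|x_s|^2r^{2\omega(s)}\le4\sum_{\substack{m_1,\dots,m_{2j}\le N\\m_1\cdots m_{2j}=\square}}\frac{r^{2\omega(m_1\cdots m_{2j})}}{\sqrt{m_1\cdots m_{2j}}}\le4\prod_{p\le N}\Big(1+\frac{Cr^2}p\Big)\le L^{Cr^2}.$$
Part (i) follows from Probability Result 1 and Cauchy–Schwarz.

For (ii), consider the labels in $[H,2H)$. Put $Q=\min(H,K)$ and $r=60\log H/(c_0\log Q)$, so that $H^{6/r}=Q^{c_0/10}$. We also have $L^{Cr^2+1}\le Q^{c_0/10}$. When $Q=H$ this holds because $B$ is large, and when $Q=K$ it holds because $r\ll\ell^4$. Taking $r$th moments, the expected maximum over this range is $O(\eta^{1/2}Q^{-c_0/6})$. Now sum over dyadic $H$. ∎

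*Proof of Lemma 2.* Let $j=1$, and count $0$ as an additional solution. Two solutions differ by some $1\le q\le1/\delta$, so $\beta=\|q\alpha\|\le2\epsilon$. We may assume $\beta>0$. Each residue class modulo $q$ contains at most $(2+X_1\beta/q)\cdot4\epsilon/\beta$ solutions. Hence $\delta X_1\le8q\epsilon/\beta+4\epsilon X_1$, which gives the claim. For $j>1$, apply this in $x_1$, fix $q$ by the pigeonhole principle, and use induction. ∎

The next lemma shows that, for suitable weights, $\Delta_W$ depends essentially only on the mean of $W$.

**Lemma 3.** *Let $W(n)=\sum_{d\mid n}\gamma_d$, where $0\le\gamma_d\le L$. Suppose that $\gamma$ is supported on integers $d\le N/M$ with no prime factor below $N^{1/\ell^4}$. Then, uniformly in $\theta,\theta'$,*
$$\Delta_W=\overline W\Delta_1+O(L^{-10}),\qquad\text{where }\ \overline W=\sum_d\gamma_d/d.$$

*Proof.* It suffices to show, for $X\le N$ and $|\beta|\le1/2$, that
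$$\sum_d\gamma_d\sum_{m\le X/d}\mathrm e(dm\beta)=\overline W\sum_{n\le X}\mathrm e(n\beta)+O(NL^{-40}).$$
If $|\beta|\le\sqrt M/N$, comparison with integrals gives an error $O(LN/\sqrt M)$.

Otherwise the main term on the right is negligible. On the left, the terms with $\|d\beta\|>L^{50}d/N$ contribute $O(NL^{-48})$. So do the remaining terms, unless they occupy a proportion $L^{-50}$ of some dyadic range. In that case Lemma 2 gives $\beta=a/q+O(L^C/N)$ with $(a,q)=1$ and $q\le L^C$. Here $q>1$, since $|\beta|>\sqrt M/N$. Every $d$ in the support is coprime to $q$, so $\|d\beta\|\ge1/(2q)>L^{50}d/N$. This is a contradiction. ∎

### 2.3. The minor arcs

Define subsets of $\mathcal D$ by
$$\mathfrak M=\{h(\theta)\le M\},\qquad\mathfrak m=\{h(\theta)>M\},\qquad\mathfrak n=\{M<h(\theta)\le M_1\}.$$
The correction on $\mathfrak M$ in Section 2.4 will disturb the frequencies in $\mathfrak n$. We first describe this disturbance, so that it can be bounded at the same time as the minor arcs.

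A frequency of height at most $M_1$ can be written as $\theta=a/q+\beta$, with $(a,q)=1$ and $h(\theta)=\max(q,Nq|\beta|)$. For $1\le\tau\le1+1/T$, put
$$\Pi_\tau\widehat F(\theta)=\sum_{u\in(\mathbb Z/q\mathbb Z)^\times}\pi_q(u)\widehat F\Big(\frac{au}q+\tau\beta\Big),\qquad\pi_q(u)=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\\operatorname{cond}\chi\le M}}\chi(u).$$
As $\theta$ ranges over $\mathfrak n$, the points $au/q+\tau\beta$ form an admissible set $\mathcal T_\tau$.

By Möbius inversion over the conductor, $\pi_q$ is a signed sum of at most $d_3(q)$ uniform probability measures on subgroups, where $d_3$ is the ternary divisor function. Hence $\|\pi_q\|_1\le L^{o(1)}$.

Fix a smooth probability density $\phi$ supported on $[1,1+1/T]$, with $\phi^{(j)}\ll T^{j+1}$ for $j\le2$. Let $\mathcal C$ be the set of primes in $(N/2M,N/M]$. Define a seminorm on real sequences by
$$\Phi(F)=\inf_x\Big(\max_{\mathfrak m}|\widehat F-\widehat{f*x}|+\max_{\mathfrak M}|\widehat{f*x}|+D^2\|x\|_\infty\Big)+\int\max_{\mathfrak n}|\Pi_\tau\widehat F|\,\phi(\tau)\,d\tau,$$
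where $x$ ranges over real sequences supported on $\mathcal C$. This seminorm depends on $f$ only through the values $f(m)$ with $m\le2M$.

**Proposition 3.** *With probability $1-o(1)$, we have $\Phi(f)\ll\sqrt\ell$.*

*Proof.* For $v=2^{i-1}$ with $i\ge1$, let $I_v$ be the set of primes in $(N^{1/(2v)},N^{1/v}]$. Write $n=sd^2\le N$ with $s$ squarefree, and let $t_v(n)<2v$ count the primes of $I_v$ dividing $s$. Call $v$ *heavy* for $n$ if $t_v(n)>v/(4i^2)$.

Let $f_{v,t}$ be the restriction of $f$ to those $n$ whose least heavy index is $v$ and for which $t_v(n)=t$. Let $f_0$ be its restriction to those $n$ with no heavy index. Then $f=f_0+\sum f_{v,t}$ on $[1,N]$, and there are $O(L^2)$ nonzero pieces.

*The piece $f_0$.* Here $s\le\sqrt N$, because $\sum_i1/(4i^2)<1/2$. Therefore
$$\mathbb E|\widehat{f_0}(\theta)|^2\le\frac1N\sum_{s\le\sqrt N}\Big|\sum_{d\le\sqrt{N/s}}\mathrm e(sd^2\theta)\Big|^2.$$
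Suppose that this exceeds $\eta^2$, where $N^{-c}\le\eta\le1/L$. The quadratic case of (1.2) gives some $q\le\eta^{-C}$ such that $\|qs\theta\|\le\eta^{-C}S/N$ for a proportion $\eta^C$ of some range $S\le s<2S$. Lemma 2 then gives $h(\theta)\le\eta^{-C}$.

Thus $\|\widehat{f_0}(\theta)\|_2\le h(\theta)^{-c}$ whenever $h(\theta)>M$. Taking $x=0$ and applying Lemma 1(ii) on $\mathfrak m$ and on each $\mathcal T_\tau$, we get $\mathbb E\Phi(f_0)=o(1)$.

*Decoupling.* Fix $(v,t)$ and put $j=\lceil t/\ell\rceil$. Colour each prime of $I_v$ red independently with probability $1/2$. Exactly $j$ of $t$ given primes are red with probability $2^{-t}\binom tj$, so
$$\widehat{f_{v,t}}(\theta)=2^t\binom tj^{-1}\mathbb E_{\rm colour}\sum_kf(k)S_k(\theta).\tag{2.10}$$
Here $k$ ranges over products of $j$ distinct red primes. The weight $w$ defining $S_k$ is the indicator of those $m$ which have even valuation at every red prime, satisfy $t_v(m)=t-j$, and have no heavy index below $v$. In particular, $S_k$ does not depend on the values of $f$ at red primes. Since $v$ is heavy, we have $j/v\gg\ell^{-3}$, and so $k\ge N^{1/\ell^4}$.

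*Pieces with $t>t_0:=\ell/\sqrt{\log\ell}$.* Condition on $f$ at the primes that are not red, and apply Probability Result 1 with $r=L$. Then extend the sum of $|S_k|^2$ to all integers in $[N^{1/\ell^4},N]$. Taking $x=0$ and using (2.5) gives
$$\mathbb E\Phi(f_{v,t})\ll2^tL^{j/2+1}\max_{\rm colour}(\rho+\rho^{1/8})^{1/2}.$$
We have $w(m)\le t^{t_v(m)-(t-j)}$ and $\sum_{p\in I_v}1/p\ll1$. The Euler product bound therefore gives $\rho\le L^Ce^{Ct}t^{-t/2}$. Also $L^j\le Le^t$, while $t_0\log t_0/\ell\to\infty$. These pieces thus contribute $o(1)$ in total.

*Pieces with $t\le t_0$.* Now $j=1$ and $v\ll t\log^2(2t)$. The weight $w$ is stable, since it involves only primes above $N^{1/(2v)}\ge N^{1/\ell^2}$. Put
$$t'=\lfloor t/8\rfloor,\qquad\varsigma=\max\big((t'!)^{-1/2},L^{-1}\big).$$
Fix the colouring, and define a real sequence $G$ by $\widehat G=\sum_{p\in I_v}y_pS_p$, where the $y_p$ are independent standard Gaussians. We will show that
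$$\mathbb E\big(\Phi(G)-C_A\varsigma\sqrt{v\ell}\big)_+\ll1/L\tag{2.11}$$
for some constant $C_A$ depending only on $A$.

This suffices. Indeed, $\operatorname{sgn}y_p=\sqrt{\pi/2}\,\mathbb E(y_p\mid\operatorname{sgn}y_p)$, and the Gaussians at the other primes of $I_v$ can be averaged out. Jensen's inequality, (2.10) and (2.11) then give
$$\mathbb E\big(\Phi(f_{v,t})-2^{t+1}C_A\varsigma\sqrt{v\ell}\big)_+\ll2^t/L.$$
Over the pieces with $t\le t_0$, we have $\sum2^t\varsigma\sqrt v\ll1$ and $\sum2^t/L=o(1)$.

In proving (2.11), we treat the first term of $\Phi$ and each value of $\tau$ separately. We may assume the conclusions of Proposition 2 on $\mathfrak m$ or on $\mathcal T_\tau$, for any bounded number of choices of $(\mathcal K,w)$. On the exceptional event we take $x=0$, and Cauchy–Schwarz with (2.5) bounds its contribution by $O(L^{-40})$.

Primes $p>N/M$ occur only when $v=t=1$. By (2.6), their contribution to $\widehat G$ has conditional variance $O(\ell/L)$ at each frequency under consideration. The Gaussian union bound shows that it satisfies (2.11) with $x=0$. We may therefore restrict to $\mathcal K=I_v\cap[1,N/M]$.

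Put $\sigma^2=\sum_{p\in\mathcal C}1/p\asymp1/L$, and define complex vectors
$$\mathbf a_\theta=\frac1{2\varsigma}\big(S_p(\theta)\big)_{p\in\mathcal K},\qquad\mathbf b_\theta=\frac1{2\sigma\sqrt N}\Big(\sum_{m\le N/p}f(m)\mathrm e(pm\theta)\Big)_{p\in\mathcal C}.$$
On our admissible sets, Proposition 2 and Lemma 3 give
$$|\mathbf b_\theta|\le1,\qquad\langle\mathbf b_\theta,\mathbf b_{\theta'}\rangle=\tfrac14\Delta_1(\theta,\theta')+O(L^{-9}).\tag{2.12}$$

To compare this with $\mathbf a_\theta$, let $w^+(m)$ count the divisors of $m$ that are products of $t'$ distinct primes of $I_v$. For $m\le N$,
$$w(m)\le w^+(m)\le\binom{2v}{t'}\le(C\log^2 2t)^t\le L.$$
Lemma 3 applies to $W^+=1_{\mathcal K}*w^+$. Its support condition is clear when $t'=0$, and otherwise follows from $(t'+1)/v\le1/2$. Since $\sum_{p\in I_v}1/p<1$, we have $\overline{W^+}\le1/t'!\le\varsigma^2$.

Let $\Sigma'$ be the positive semidefinite matrix associated with the stable weight $\sqrt{(w^+-w)/L}$. Applying (2.7) to both weights gives
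$$\Sigma+L\Sigma'=\overline{W^+}\Delta_1+O(L^{-9})$$
entrywise. Together with (2.12), this shows that for all complex $\nu$,
$$\Big|\sum_\theta\nu_\theta\mathbf a_\theta\Big|^2\le\Big|\sum_\theta\nu_\theta\mathbf b_\theta\Big|^2+O(L^{-7}\|\nu\|_1^2).\tag{2.13}$$

We apply Proposition 1 to the real and imaginary parts of $\mathbf a_\theta$ and $\mathbf b_\theta$, for $\theta\in\mathfrak m$. Replacing $\theta$ by $-\theta$ conjugates both vectors, so (2.13) gives (2.1). The first part of (2.2) follows from (2.6), with $J\ll v$. The second follows from Parseval's identity, which gives
$$\sum_{\theta\in\mathcal D}|\langle\mathbf b_\theta,z\rangle|^2\ll ML|z|^2\qquad(z\in\mathbb R^{\mathcal C}).\tag{2.14}$$

Take $x=(\varsigma/\sigma)\sum_j\zeta_j\mathbf b_j$. Since $\widehat{f*x}(\theta)=2\sigma\langle\mathbf b_\theta,x\rangle$, Proposition 1(i) gives
$$\max_{\mathfrak m}|\widehat G-\widehat{f*x}|\ll\varsigma\sqrt{v\ell}.$$
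For $p\in\mathcal C$, apply Proposition 1(ii) to $\kappa_j=\mathbf b_j(p)$. Here $\|\kappa\|_\infty\le N^{-1/3}$, and $\|\kappa\|_2\le D$ by (2.14). We obtain $\|x\|_\infty\le D^{-3}$. These conclusions fail with probability $O(N^{-10})$, and on that event we take $x=0$.

For $\theta\in\mathfrak M$ we have trivially $|\mathbf b_\theta|^2\ll ML$. By (2.14), the expectation bound in Proposition 1(ii) applies to the real and imaginary parts of $(\langle\mathbf b_\theta,\mathbf b_j\rangle)_j$. Hence the conditional expectation of $\max_{\mathfrak M}|\widehat{f*x}|$ is $O(M^2D^{-4})$. This deals with the first term of $\Phi$.

For the second term, fix $\theta\in\mathfrak n$ and put $\theta_u=au/q+\tau\beta$. In $\Delta_1(\theta_u,\theta_{u'})$, the inner sum belonging to a pair $(a',b')$ is $O(q)$ unless $a'u\equiv b'u'\pmod q$. When this congruence holds, the sum is independent of $u$ and $u'$. By (2.12), the Gram matrix of the $\mathbf b_{\theta_u}$ is therefore a function of $u/u'$, up to an entrywise error $O(L^{-9})$.

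Such a matrix is diagonalised by the Dirichlet characters. The functions $\pi_q$ and $1_{u=1}-\pi_q$ involve disjoint sets of characters, so they are orthogonal with respect to it. Consequently
$$\Big|\sum_u\pi_q(u)\mathbf b_{\theta_u}\Big|^2\le|\mathbf b_{\theta_1}|^2+o(1)\ll1.$$
By (2.13), $\Pi_\tau\widehat G(\theta)$ has conditional variance $O(\varsigma^2)$. Since $\log|\mathfrak n|\ll\ell$, the Gaussian union bound completes the proof of (2.11). ∎

### 2.4. The major arcs

**Proposition 4.** *With probability $1-o(1)$, there is a real sequence $x^\sharp$ supported on the primes in $(N/T,N]$, with $\|x^\sharp\|_\infty\le N^{-1/3}$, such that uniformly on $\mathcal D$,*
$$\widehat{f*x^\sharp}(\theta)=o(1)+\begin{cases}\widehat f(\theta),&\theta\in\mathfrak M,\\ \int\Pi_\tau\widehat f(\theta)\,\phi(\tau)\,d\tau,&\theta\in\mathfrak n,\\ 0,&h(\theta)>M_1.\end{cases}$$

*Proof.* In this proof, $\psi$ denotes a primitive character, possibly trivial. We first show that with probability $1-o(1)$,
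$$\sum_{n\in\mathcal J}f(n)\psi(n)\mathrm e(n\beta)\ll\sqrt N\,T^{-1/10}\tag{2.15}$$
for all $\psi$ of conductor at most $M$, all $|\beta|\le2M_1/N$, and all intervals $\mathcal J\subset[1,N]$ of length at most $N/T$.

By partial summation, it suffices to take $\beta\in N^{-1}\mathbb Z$. This leaves $O(T^{101})$ pairs $(\psi,\beta)$. For fixed $s$, the number of $d$ with $sd^2\in\mathcal J$ is at most $\min(\sqrt{N/s},1+\sqrt{|\mathcal J|/s})$. Hence the sum has mean square $O(L\sqrt{N|\mathcal J|})$.

Apply Lemma 1(i) with $r=10^4$. The expected maximum over $(\psi,\beta)$ and over dyadic intervals of length $\eta N\le2N/T$ is then $O(L^C\eta^{1/9}\sqrt N)$. Each $\mathcal J$ is a union of at most two dyadic intervals of each length, so Markov's inequality gives (2.15).

For $\operatorname{cond}\psi\le M$ and $0\le z\le N$, define
$$Y_\psi(z)=\int\sum_{N/T<n\le z/\tau}f(n)\psi(n)\,\phi(\tau)\,d\tau,\qquad X_\psi(z)=\sum_{m\le T}\mu(m)f(m)\psi(m)Y_\psi(z/m).$$
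Both vanish for $z\le N/T$. The inner sum in $Y_\psi$ is $O(T\sqrt N)$ by (2.15). Changing variables so that derivatives fall on $\phi$, we find that
$$X_\psi'\ll T^4N^{-1/2},\qquad X_\psi''\ll T^6N^{-3/2}.\tag{2.16}$$

For primes $p\le N$, set
$$x^\sharp(p)=\log p\sum_{\operatorname{cond}\psi\le M}\overline{\psi(p)}\,X_\psi'(p).$$
This is real, and it has the required size and support.

Put $X_\psi=Y_\psi=0$ when $\operatorname{cond}\psi>M$. For every $\psi$ of conductor at most $M_1$, the Siegel–Walfisz theorem and (2.16) give
$$\sum_{p\le z}x^\sharp(p)\psi(p)=X_\psi(z)+O(\sqrt NM_1^{-20})\qquad(z\le N).$$
By Möbius inversion,
$$\sum_{n\le z}(f*x^\sharp)(n)\psi(n)=Y_\psi(z)+O(\sqrt NM_1^{-19}).\tag{2.17}$$

Let $\theta=a/q+\beta$ have height at most $M_1$. Both $F=f$ and $F=f*x^\sharp$ satisfy $F(dn)=f(d)F(n)$ for $d\le M_1$. Split the sum according to $d=(n,q)$, expand the additive character using Gauss sums, and remove the coprimality condition. This gives
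$$\sqrt N\,\widehat F(\theta)=\sum_{dd'\mid q}\ \sum_{\chi\bmod q/d}\gamma(d,d',\chi)\,\chi(a)\sum_{n\le N/dd'}F(n)\psi(n)\mathrm e(ndd'\beta).\tag{2.18}$$
Here $\psi$ induces $\chi$. The coefficients satisfy $|\gamma|\le1$, do not depend on $a$ or $\beta$, and are the same for both choices of $F$.

The operator $\Pi_\tau$ retains exactly the terms with $\operatorname{cond}\psi\le M$, of which there are at most $M^3$, and replaces $\beta$ by $\tau\beta$.

Take $F=f*x^\sharp$. By (2.17) and partial summation, the terms of conductor greater than $M$ contribute $o(\sqrt N)$. In each remaining term, the inner sum equals
$$\int\sum_{N/T<n\le N/(dd'\tau)}f(n)\psi(n)\mathrm e(ndd'\tau\beta)\,\phi(\tau)\,d\tau+O(\sqrt NM_1^{-18}).$$
By (2.15), restoring the full range $n\le N/dd'$ costs $O(\sqrt NT^{-1/10})$. This proves the assertion on $\mathfrak n$.

On $\mathfrak M$, every term of (2.18) is retained, and $dd'|\beta|\le M/N$. By (2.15) and partial summation, replacing $\tau\beta$ by $\beta$ costs $O((M/T)T^{9/10}\sqrt N)$ per term. This proves the assertion on $\mathfrak M$.

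Finally, suppose that $h(\theta)>M_1$. In
$$\widehat{f*x^\sharp}(\theta)=\frac1{\sqrt N}\sum_{m\le T}f(m)\sum_{p\le N/m}x^\sharp(p)\mathrm e(pm\theta),$$
expand each $\overline\psi$ in additive characters. The resulting frequencies are $\alpha=m\theta+b/q_0$ with $q_0\le M$, and $h(\alpha)>T^{98}$ by (1.1). Exponential Sum Result 1 and Dirichlet's theorem give $\sum_{p\le z}(\log p)\mathrm e(p\alpha)\ll NL^4T^{-49}$ for $z\le N$. By (2.16), the total is $O(M^3L^4T^{-42})=o(1)$. ∎

### 2.5. Completion of the proof of Theorem 1

*Proof of Theorem 1.* Combine Propositions 3 and 4. With probability $1-o(1)$, they give a real sequence $z=x+x^\sharp$, supported on the primes in $(N/T,N]$, such that
$$\|z\|_\infty\le1/D,\qquad\max_{\mathcal D}|\widehat f-\widehat{f*z}|\ll\sqrt\ell.$$

For $p\in(N/T,N]$, let $S_p$ be defined with $w=1$, so that $|S_p|\le T/\sqrt N$. Conditioning on $f$ at the primes up to $T$ and using Hoeffding's inequality, we may also assume that $\max_{\mathcal D}|\sum_pf(p)S_p|\le TL$.

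Fix such an $f$. For $p\in(N/T,N]$, choose independent signs $g(p)$ with
$$\mathbb Eg(p)=(1-1/D)f(p)-z(p).$$
Put $g(p)=f(p)$ at all other primes, and extend $g$ completely multiplicatively. Each sign changes with probability at most $1/D$. By Markov's inequality, at most $N/D\le N/L^A$ signs change, with probability $1-o(1)$.

Since $N/T>\sqrt N$, we have
$$\widehat g=\widehat f-\widehat{f*z}-\frac1D\sum_pf(p)S_p+\sum_p\big(g(p)-\mathbb Eg(p)\big)S_p.$$
The third term is $o(1)$ on $\mathcal D$. The last sum has variance at most $4T^2/D\le4/T$, and its summands are at most $2T/\sqrt N$ in modulus. By Bernstein's inequality for independent variables, it is at most $1$ throughout $\mathcal D$, with probability $1-o(1)$. Some choice of $g$ therefore has all the required properties. ∎

## 3. Lower Bound

*Proof of Theorem 2.* Put $\lambda=\frac12\sqrt{\varepsilon\ell}$ and
$$Z=\Big(\frac1{|\mathcal D|}\sum_{\theta\in\mathcal D}\big(|\widehat f(\theta)|-\lambda\big)_+^2\Big)^{1/2}.$$
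This is the $L^2(\mathcal D)$ distance from $\widehat f$ to the convex set of functions bounded by $\lambda$. If some $g$ as in the theorem had $\|\widehat g\|_\infty\le\lambda$, then Parseval's identity would give $Z\le2L^{-\varepsilon/2}$. We show that $Z\ge L^{-\varepsilon/3}$ with probability $1-o(1)$.

Condition on $(f(p))_{p\le\sqrt N}$, and write $\tilde{\mathbb E}$ and $\tilde{\mathbb P}$ for the conditional expectation and probability. Then $\widehat f$ is a fixed function plus $\sum_{\sqrt N<p\le N}f(p)S_p$, where $w=1$.

By (2.6), with probability $1-o(1)$ we have $\sum_p|S_p(\theta)|^2=\log2+o(1)$ throughout $\mathfrak m$. Lemma 1(i) gives $\mathbb E\sum_p|S_p(\theta)|^3\le L^CN^{-1/4}$. We may therefore also assume that $\sum_p|S_p(\theta)|^3\le N^{-1/5}$ for at least half of the points of $\mathfrak m$.

At each of these points, the real or the imaginary part of the random sum has variance at least $1/3$. The Berry–Esseen theorem and symmetry give
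$$\tilde{\mathbb P}\big(|\widehat f(\theta)|\ge\lambda+1\big)\gg e^{-2(\lambda+1)^2}.$$
Hence $\tilde{\mathbb E}Z^2\ge L^{-\varepsilon/2-o(1)}$.

The functions $S_p$ are orthogonal in $L^2(\mathcal D)$, and have norm at most $N^{-1/4}$. Thus $Z$ is a convex $N^{-1/4}$-Lipschitz function of the remaining signs. The Efron–Stein inequality bounds its conditional variance by $O(N^{-1/2})$, and Chebyshev's inequality finishes the proof. ∎

The function in Theorem 1 differs from $f$ at no more than $N\sum_{N/T<p\le N}1/p\ll N\ell/L$ integers up to $N$. Theorem 2 therefore applies to it, and its maximum has order exactly $\sqrt{\log\log N}$.

## References

[BNR] J. Benatar, A. Nishry and B. Rodgers, *Moments of polynomials with random multiplicative coefficients*, Mathematika 68 (2022).

[Dav] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.

[Har] S. Hardy, *Bounds for exponential sums with random multiplicative coefficients*, arXiv:2401.16256.

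[KMS] O. Klurman, M. Munsch and Y.-C. Sun, *Small values of signed harmonic sums and logarithmic means of multiplicative functions*, arXiv:2605.04694.

[Mon1] H. L. Montgomery, *An exponential polynomial formed with the Legendre symbol*, Acta Arith. 37 (1980).

[Mon2] H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis*, AMS, 1994.

[MT] R. Moser and G. Tardos, *A constructive proof of the general Lovász local lemma*, J. ACM 57 (2010).

[Nov] A. Novikoff, *On convergence proofs on perceptrons*, Proc. Sympos. Math. Theory of Automata, 1962.

[O'D] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[Pis] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. 1206, Springer, 1986.

[Rud] W. Rudin, *Some theorems on Fourier coefficients*, Proc. Amer. Math. Soc. 10 (1959).

[SZ] R. Salem and A. Zygmund, *Some properties of trigonometric series whose terms have random signs*, Acta Math. 91 (1954).

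[Sár] A. Sárközy, *Unsolved problems in number theory*, Period. Math. Hungar. 42 (2001).

[Spe] J. Spencer, *Six standard deviations suffice*, Trans. Amer. Math. Soc. 289 (1985).

[ZZ] R. Zhu and T. Zhang, *Extremes of exponential sums with random multiplicative coefficients*, arXiv:2612.48421.
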